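\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title[Reductions of the Einstein--Weyl and self-duality equations]{Reductions of the Einstein--Weyl and self-duality equations and Cartan's four pseudogroups}
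\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every proper class of three--dimensional Einstein--Weyl structures which is defined by differential conditions, and still depends on functions of two variables, comes from a foliation or from an area form on the twistor space. This is a case of a theorem valid in all dimensions, which also covers anti--self--dual conformal structures. The reductions which retain functions of the maximal number of variables are governed by the four infinite simple pseudogroups of Cartan.
\end{abstract}
\maketitle

\section{Introduction}
If the W\"unschmann and Cartan invariants of a third-order ODE vanish, then its solution space $B$ is an Einstein--Weyl manifold, and locally all Einstein--Weyl three--manifolds arise in this way \cite{C43,T}. In the analytic category they depend on four functions of two variables. The integral curves of the ODE extend to rational curves in a complex surface $Z$, the twistor space \cite{Hit}.

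Several subclasses depend on only two such functions. Each of them is described by a dispersionless integrable equation, and by an additional structure on $Z$. For the hyper--CR equation this is a fibration over $\PP^1$ \cite{D04}. For the dKP and $SU(\infty)$ Toda equations it is a meromorphic area form \cite{DMT,W90}. Dunajski and Kry\'nski \cite{DK} proposed to single out such classes by further point invariants of the ODE, and found these invariants in the hyper--CR case.

Many more reductions have been constructed. Dunajski \cite{D08} discusses the two kinds just mentioned as reductions of the group of diffeomorphisms of a surface, and gives a system interpolating between them. Bogdanov \cite{B1,B2,B3} obtains infinite families of reductions, in three and more dimensions, from twisted volume-preserving maps; see also \cite{BK}. In four dimensions the Ricci--flat, Einstein and K\"ahler anti--self--dual (ASD) metrics correspond respectively to a fibration with area forms on the fibres, a contact structure and a volume form \cite{Pen,W80,Pon}. All these results concern particular reductions. They leave open the possibility that some other invariants, perhaps of very high order, define an equally large class for an unrelated reason. We shall show that this never happens.

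We work locally in the holomorphic category, which covers real analytic structures by complexification. Let $B$ have dimension $m$ and coordinates $x^i$. A \emph{Lax distribution} is an integrable distribution $\DD$ on $\FF=B\times\PP^1$ spanned by
\be\label{lax}
L_a=X_a-tY_a+f_a\p_t,\qquad a=1,\dots,d,\qquad d\geq 2.
\ee
Here the $f_a$ are cubic polynomials in $t\in\PP^1$, the vector fields $X_a,Y_a$ together span $TB$, and the fields $X_a-tY_a$ are independent for every $t$, including $t=\infty$. The twistor space $Z=\FF/\DD$ has dimension
\[
n=m-d+1.
\]
Two Lax distributions are \emph{equivalent} if they are related by a diffeomorphism of $B$ and an $x$--dependent M\"obius transformation of $t$. Einstein--Weyl structures correspond to $(m,d)=(3,2)$ \cite{DMT}, and ASD conformal structures to $(m,d)=(4,2)$ \cite{Pen,DFK}.

By a \emph{system} $\Sy$ we mean a formally integrable system of holomorphic PDEs on $B$, with connected prolongations, together with a Lax distribution on its generic solution. The coefficients of (\ref{lax}) are to be meromorphic functions of a finite jet of the solution. The order and the number of unknowns are arbitrary. Thus $\Sy$ can be an integrable PDE with a Lax pair, as in \cite{FK,CK}. It can also consist of the Einstein--Weyl equations and the vanishing of any point invariants, after the usual prolongation and removal of singular strata \cite{Mal}.

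An object on $Z$ is \emph{rational} if its pull-back to $\FF$ is rational in $t$ and meromorphic in a finite jet of the solution. We say that $\Sy$ \emph{depends on $s$ functions of $n$ variables} if the $k$--jet of $\DD$ contains $sk^n/n!+O(k^{n-1})$ parameters modulo equivalence. We call $\Sy$ \emph{unreduced} if every formal first-order deformation of $\DD$ as a Lax distribution comes, up to equivalence, from a deformation of the solution. In that case $\Sy$ imposes no differential condition on the geometry.

\begin{theorem}\label{thmEW}
For a system $\Sy$ of three--dimensional Einstein--Weyl structures exactly one of the following holds.
\begin{itemize}
\item[(a)] $\Sy$ is unreduced, and depends on four functions of two variables.
\item[(b)] $\Sy$ depends on two functions of two variables, and $Z$ carries a rational foliation by curves.
\item[(c)] $\Sy$ depends on two functions of two variables, and the canonical bundle of $Z$ carries a rational flat connection.
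\item[(d)] $\Sy$ depends on no functions of two variables.
\end{itemize}
In case {\rm(c)}, near a generic point of $B$, there is a closed two--form
\be\label{mult}
e^{R(x,t)}\prod_i\big(t-t_i(x)\big)^{\alpha_i}\;\iota_{L_1}\iota_{L_2}(dx^1\wedge dx^2\wedge dx^3\wedge dt)
\ee
with $R$ rational in $t$ and the $\alpha_i$ constant. Conversely, a rational foliation by curves forces {\rm(b)} or {\rm(d)}, and a rational flat connection on the canonical bundle forces {\rm(c)} or {\rm(d)}.
\end{theorem}

The two alternatives (b) and (c) are the beginning of Cartan's list \cite{C09} of infinite simple pseudogroups.

\begin{theorem}\label{thmmain}
Every system $\Sy$ depends on $rd$ functions of $n$ variables for some integer $0\leq r\leq n$, and it is unreduced if and only if $r=n$. If $r>0$, then $Z$ carries a rational foliation with leaves of dimension $l$, $1\leq l\leq n$, of one of the following types.
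\begin{center}
\begin{tabular}{llll}
type & $l$ & rational structure on the leaves & $r$\\ \hline
$\mathsf W_l$ & $l\geq1$ & none & $l$\\
$\mathsf S_l$ & $l\geq2$ & volume form up to a constant & $l-1$\\
$\mathsf H_l$ & $l\geq4$ even & symplectic form up to a constant & $1$\\
$\mathsf K_l$ & $l\geq3$ odd & contact distribution & $1$
\end{tabular}
\end{center}
\end{theorem}

A form up to a constant means a line bundle of forms on the leaves, with a flat connection along the leaves whose parallel sections are closed. For ASD conformal structures the theorem allows six types, and all of them occur (Section \ref{secex}). Each type can contain many systems, which differ for instance in the singularities of the structure. We do not classify these singularities, nor the systems with $r=0$.

The proof examines the polarisations of the high--frequency waves allowed by $\Sy$. It uses the Penrose transform in its differential--module form, an idea due to D'Agnolo and Schapira \cite{DS}, and a transport equation of the kind studied by Dencker \cite{Den}. We derive what we need of both. The passage from a stabiliser to Cartan's list is in the spirit of nonlinear differential Galois theory \cite{Cas}. The main new ingredient is Proposition \ref{proprigid}. To leading order a high--frequency wave is an equivalence with a movable pole in $t$, and a rational structure on $Z$ cannot acquire this pole.

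\section{Lax distributions, variations and residues}
\subsection{Preliminaries}
Let $\K$ be the union of the fields of meromorphic functions on the prolongations of $\Sy$. It carries the total derivatives $\p_1,\dots,\p_m$. Rational objects are those defined over $\K(t)$, with rational dependence on any fibre coordinates introduced below. Every point of a prolongation is the jet of a holomorphic solution \cite{Gol,Mal}, so identities between rational objects can be checked on solutions. When doing so we stay away from the zeros and poles of the finitely many functions involved.

The bundle $T=T\FF/\DD$ is the pull-back of $TZ$. It has the flat partial connection $\nabla_a=[L_a,\cdot\,]\bmod\DD$, and tensors on $Z$ are the parallel tensors of $T$. The normal bundle $N=T/T\PP^1$ of a twistor line is a quotient $\mathcal O^m/\mathcal O(-1)^d$. It has no trivial quotient, because the $X_a,Y_a$ span $TB$. Hence, over $\K$,
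\[
N=\mathcal O(d_1)\oplus\dots\oplus\mathcal O(d_{n-1}),\qquad d_i\geq1,\qquad \sum d_i=d,\qquad H^0(N)=TB.
\]
Let $U_i\in TB$ be a nonzero section of $\mathcal O(d_i)$ with all its zeros at $t=\infty$, and put $U_0=\p_t$. Then $L_1,\dots,L_d,U_0,\dots,U_{n-1}$ is a basis of vector fields over $\K[t]$.

We write $p=p(t,\eta)\in T^*$ for the covector with $p(U_0)=0$ and $p(U_i)=\eta_i$. When it is regarded as a covector on $B$ we call it $\xi(t,\eta)$. In a suitable basis $\xi$ has components $\eta_it^j$, $0\leq j\leq d_i$. These covectors fill a dense part of the cone $V\subset T^*B$ over a rational normal scroll. The cone has dimension $n$ and degree $d$. Its coordinate ring is $\K[V]=\bigoplus_kH^0(\Sym^kN)$, with field of fractions $\K(t,\eta)$.

Let $P$ be the bundle of coframes $e=(e^1,\dots,e^n)$ of $T$ such that $e^1(\p_t)=0$. Along $P$, the $\nabla$--horizontal lift $\hat L_a$ of $L_a$ satisfies
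\[
\hat L_a\big(e^1(\p_t)\big)=e^1([L_a,\p_t])=e^1(Y_a).
\]
These numbers are not all zero, as otherwise $e^1$ would annihilate $\p_t$ and all the $X_a,Y_a$. Therefore $P$ maps submersively to the coframe bundle of $Z$. The fibres are tangent to the distribution
\be\label{bichar}
\CC=\mathrm{span}\big\{e^1([L_a,\p_t])\hat L_b-e^1([L_b,\p_t])\hat L_a\big\}.
\ee
Likewise $(x,t,\eta)\mapsto(z,p)\in T^*Z$ is a submersion for $\eta\neq0$.

The projection $\CC_0(t,e)$ of $\CC$ to $TB=H^0(N)$ consists of the sections $u$ with $u(t)=0$ and $e^1(u'(t))=0$. If $n\geq3$, every section with a finite zero is of this form for some $(t,e)$. If $n=2$, we get the sections of $\mathcal O(d)$ with a finite double zero. As $d\geq2$, in both cases
\be\label{spanning}
\mbox{the spaces $\CC_0(t,e)$ together span $TB$.}
\ee

\subsection{Variations compatible with the system}
Replacing each $f\in\K$ by the series $\sum\p^\alpha f\,x^\alpha/\alpha!$ gives a formal solution of $\Sy$ over $\K[[x]]$, where $x$ now denotes the displacement from the base point. We write $\mm^k$ for objects which vanish to order $k$ at $x=0$. A section is called \emph{global} if it is regular for all $t\in\PP^1$.

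A first-order deformation of $\DD$ is described by $\psi(L_a)=\dot L_a\bmod\DD$. This is a global section of $\DD^*\otimes T$ which is closed with respect to $\nabla$. Let $\ZZ$ be the space of all such formal sections. The infinitesimal equivalences are the global vector fields $s$ on $\FF$, or equivalently the global sections of $T$. They give the subspace $\BB=\{\nabla s\}$.

A \emph{variation} is a formal solution of the linearisation of $\Sy$, together with an infinitesimal equivalence. The variations produce a subspace $\Ad$ with $\BB\subset\Ad\subset\ZZ$. The system is unreduced when $\Ad=\ZZ$, and the number of parameters referred to in the Introduction is
\[
h(k)=\dim_\K j^k\Ad-\dim_\K j^k\BB,
\]
where $j^k$ is the $k$--jet at $x=0$.

The part of the $\nabla$--complex which lowers the degree in $x$ is the Koszul complex
\be\label{koszul}
0\to\Sym^{k+1}N^*\to\Sym^{k+1}T^*B\to\DD^*\otimes\Sym^kT^*B\to\cdots
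\ee
tensored with $T$. This is an exact sequence of vector bundles on $\PP^1$. Solving degree by degree, we see that over $\K[t]$, and also over $\K[[t^{-1}]]$, every closed $\psi\in\mm^k$ equals $\nabla s$ for some $s\in\mm^{k+1}$. It follows that, over either ring, every section of $\Sym^kN^*\otimes T$ is the lowest term of a parallel section of $T$.

A \emph{cocycle} is a parallel section $v$ of $T$ with coefficients in $\K((t^{-1}))[[x]]$. Split its components in the frame $U_j$ as $v=v_++v_-$, where $v_-$ contains the negative powers of $t$. The $U_j$ are global, so $v_-$ is regular at infinity and
\be\label{penrose}
\psi(v)=\nabla v_+=-\nabla v_-
\ee
belongs to $\ZZ$. If $v$ is itself regular at infinity, then $v_+$ is global and $\psi(v)\in\BB$.

Conversely, let $\psi\in\ZZ\cap\mm^k$. Write $\psi=\nabla s_0=\nabla s_\infty$ over the two rings, with $s_0,s_\infty\in\mm^{k+1}$, and put $v=s_0-s_\infty$. Then $v_+-s_0=-v_--s_\infty$ is global, so
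\be\label{onto}
\psi\equiv\psi(v)\mod\BB.
\ee
The term of degree $k+1$ in $v$ defines a class
\[
[\psi]\in H^1(\Sym^{k+1}N^*\otimes T).
\]
By (\ref{koszul}) this class depends only on the term of degree $k$ in $\psi$. It vanishes exactly when that term lies in the space $\BB_k$ of Koszul differentials of global homogeneous sections of degree $k+1$.

\subsection{Residues compatible with the system}
Consider linear differential operators in $(x,t)$, with coefficients in $\K[t]$, from sections of $T$ to functions. Let $M$ be their quotient by the operators which factor through the $\nabla_a$, and by those of the form $\p_t\circ c$. If we move the $\nabla_a$ to the right and $\p_t$ to the left, each element of $M$ acquires a unique representative
\[
c=\sum c_\alpha(t)\,U_1^{\alpha_1}\cdots U_{n-1}^{\alpha_{n-1}},
\]
where the $c_\alpha$ are row vectors over $\K[t]$. Let $M_k$ consist of the elements with $|\alpha|\leq k$. The \emph{symbol} of $c\in M_k$ is
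\[
\sigma_k(c)=\sum_{|\alpha|=k}c_\alpha(t)\eta^\alpha\in T^*\otimes\Sym^kN.
\]
The ring $\K[\p_1,\dots,\p_m]$ acts on $M$ from the left, and $\p_i$ multiplies symbols by $\xi_i$.

The elements of $M$ pair with cocycles by $\langle c,v\rangle=\res c(v)|_{x=0}$, where $\res$ is the coefficient of $t^{-1}$. By the formal Frobenius theorem the derivatives $U^\alpha v|_{x=0}$ of a cocycle can be prescribed freely. Thus every $\K$--linear functional on $M$ is given by a cocycle, which can be taken in $\mm^{k+1}$ if the functional vanishes on $M_k$.

Let $I$ be the left module of linear differential operators over $\K$ which act on the coefficients of $\psi$ and vanish identically on variations. The image of the transpose of a linear map is the annihilator of its kernel, so $\Ad$ is exactly the space of formal solutions of $I$. By (\ref{penrose}), $\psi(v)$ involves only finitely many coefficients of $v_-$ and their derivatives. Hence each coefficient of $\psi(v)$ has the form $\res c(v)$ with $c\in M$. Substitution into $I$ now gives a $\K[\p]$--submodule $J\subset M$ such that
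\be\label{defJ}
\psi(v)\in\Ad\quad\Longleftrightarrow\quad\langle J,v\rangle=0.
\ee
In view of (\ref{onto}), $\Sy$ is unreduced if and only if $J=0$.

We define the \emph{space of polarisations} $\Pi\subset T\otimes\K(t,\eta)$ to be the common kernel of the symbols of the elements of $J$, and set
\[
r=\dim\Pi.
\]
Then $r=n$ if and only if $J=0$.

The elements of $J$ annihilate all cocycles which are regular at infinity. Their symbols, multiplied by $dt$, are therefore regular at infinity:
\[
\Sigma_k:=\sigma_k(J\cap M_k)\subset\GG_k:=H^0(\Omega^1_{\PP^1}\otimes T^*\otimes\Sym^kN).
\]
For $c\in M_k$ and $v\in\mm^k$, the number $\langle c,v\rangle$ is the Serre pairing of $\sigma_k(c)$ with the term of degree $k$ in $v$. So $[\psi]$ annihilates $\Sigma_{k+1}$ whenever $\psi\in\Ad\cap\mm^k$.

Conversely, let $v_0$ be a section of $\Sym^{k+1}N^*\otimes T$ over $\K((t^{-1}))$ which annihilates $\Sigma_{k+1}$. It defines a functional on $M_{k+1}$ which vanishes on $M_k$ and on $J\cap M_{k+1}$. Extend this to a functional on $M/J$, and represent it by a cocycle $v\in\mm^{k+1}$. The lowest term of $v$ differs from $v_0$ by a polynomial in $t$. Hence
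\be\label{lift}
\psi(v)\in\Ad,\qquad\psi(v)\equiv-\nabla(v_0)_-\mod\mm^{k+1}.
\ee
Thus the classes $[\psi]$ with $\psi\in\Ad\cap\mm^k$ form exactly the annihilator of $\Sigma_{k+1}$.

The $k$--jet of $\nabla s$ depends only on the $(k+1)$--jet of $s$, and $H^0(\Sym^jN^*\otimes T)=0$ for large $j$. Consequently $\dim j^k\BB=\sum_{j\leq k}\dim\BB_j+O(1)$, and
\[
h(k)=\sum_{j\leq k+1}\dim\GG_j/\Sigma_j+O(1).
\]
The graded $\K[V]$--module $\bigoplus\GG_j$ is finitely generated of rank $n$, and its submodule $\bigoplus\Sigma_j$ has rank $n-r$. As $V$ has dimension $n$ and degree $d$, this gives $h(k)=rdk^n/n!+O(k^{n-1})$.

Finally, take a general $(\mu,\eta)\in\C^n$ and a vector $w=\sum w^jU_j\in\Pi(\mu,\eta)$, where $w^j\in\K$. The pairing of a symbol $\sigma$ of degree $k+1$ with
\[
v_0=-(t-\mu)^{-1}(\xi(t,\eta)\cdot x)^{k+1}w
\]
is $-(k+1)!\,\sigma(\mu,\eta)w$. It vanishes for $\sigma\in\Sigma_{k+1}$, so (\ref{lift}) applies. We have obtained

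\begin{proposition}\label{propcount}
The system $\Sy$ depends on $rd$ functions of $n$ variables, where $r=\dim\Pi$, and it is unreduced if and only if $r=n$. For general $(\mu,\eta)\in\C^n$, every $w\in\Pi(\mu,\eta)$ and every $k$, there is a variation such that
\be\label{wave}
\psi\equiv\nabla s_k\mod\mm^{k+1},\qquad s_k=\frac{(\xi\cdot x)^{k+1}}{t-\mu}\,w,\qquad\xi=\xi(\mu,\eta).
\ee
\end{proposition}

\section{Reductions and structures on the twistor space}
So far $\Pi$ is only a function of $(x,t,\eta)$. We shall now show that it determines a geometric structure on $Z$. The following theorem of Cartan will be used; an algebraic proof is in \cite{GQS}.

\emph{An irreducible complex Lie algebra $\mathfrak g\subset\mathfrak{gl}(E)$ of infinite type is one of $\mathfrak{gl}(E)$, $\mathfrak{sl}(E)$, $\mathfrak{csp}(E)$, $\mathfrak{sp}(E)$.}

Infinite type means that no prolongation of $\mathfrak g$ vanishes. This holds as soon as $\mathfrak g$ contains an element $w\otimes p$ of rank one, because $w\otimes p^{k+1}$ then lies in the $k$th prolongation.

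\subsection{Proof of Theorem \ref{thmmain}}
The first sentence of the theorem is contained in Proposition \ref{propcount}. We assume that $r>0$, and divide the rest of the argument into four steps.

\subsubsection*{Step 1 -- propagation of polarisations}
Fix a holomorphic solution, and local coordinates $(\tau,y^1,\dots,y^{n-1})$ on $Z$ in which the twistor lines are graphs $y=\chi(x,\tau)$. In this step we parametrise the conormals by $p=\eta\cdot(dy-\chi_\tau d\tau)$, so that $\xi_i=\eta\cdot\p_i\chi$.

An element $c\in M$ sends a vector field $v$ on $Z$ to the one--form $c(v)dt$ on the twistor line, modulo exact forms. Locally it can be written in a unique way as
\[
v\mapsto\sum c_\alpha(x,\tau)\,(\p_y^\alpha v)(\tau,\chi(x,\tau))\,d\tau.
\]
Differentiation in $x$ at fixed $\tau$ differs from differentiation at fixed $t$ by an exact form. So $\p_i$ acts on the polynomial $\sum c_\alpha\eta^\alpha$ as $\p_i+\xi_i$.

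Let $Q(\xi)$ be a homogeneous polynomial of degree $q$ over $\K$ which vanishes on $V$, and let $c\in M_k$. Expanding $Q(\p+\xi)$ by degree in $\eta$ shows that $Q(\p)c\in M_{k+q-1}$ and
\be\label{transport}
\sigma_{k+q-1}(Q(\p)c)=(X_Q+g_Q)\,\sigma_k(c),
\ee
where
\[
X_Q=\sum\frac{\p Q}{\p\xi_i}\,\p_i,\qquad g_Q=\frac12\sum\frac{\p^2Q}{\p\xi_i\p\xi_j}\,\p_i\xi_j.
\]
The same formula holds for operators which act on functions on $Z$ instead of vector fields.

As $Q$ varies, the $X_Q$ span the annihilator of the tangent space to $V$ at $\xi$. That tangent space is spanned by $\p\xi/\p\eta$ and $\p\xi/\p\tau$, so its annihilator is given by
\[
X(\chi)=0,\qquad\eta\cdot X(\chi_\tau)=0.
\]
This is the tangent space to the fibre of $(x,\tau,\eta)\mapsto(z,p)$. Since $J$ is a module, (\ref{transport}) shows that the span of its symbols is preserved by all the $X_Q$. This gives

\begin{proposition}\label{propprop}
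The space of polarisations is locally a function on $T^*Z$. It assigns a subspace $\Pi(p)\subset T_zZ$ to each $p$ in an open subset of $T_z^*Z$.
\end{proposition}

\subsubsection*{Step 2 -- rigidity}
An endomorphism $A$ of $T$ defines a vertical vector field $\dot e^j=e^j\circ A$ on the coframe bundle. If $A=w\otimes p$ with $p(\p_t)=0$, this field is tangent to $P$. Let $\vt$ be a closed rational one--form on $P$ which annihilates $\CC$. We claim that
\be\label{claim}
\vt(w\otimes p)=0\quad\mbox{for}\quad p=p(t,\eta),\ w\in\Pi(t,\eta).
\ee
By Zariski density it is enough to prove this when $(t,\eta)$ takes a general value $(\mu,\eta)\in\C^n$.

As coordinates on $P$ we use $x$, $t$ and $e^j_i=e^j(U_i)$, omitting $e^1_0$. The $U_i$ are never deformed, and these functions remain coordinates on $P$ under any first-order deformation of $\DD$ and of the field $\p_t$. A variation deforms $\vt$ to a form $\vt+\ep\dot\vt$, where $\ep^2=0$. This form is closed and annihilates the deformed $\CC$, because both properties are identities in the jets of the solution.

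Call a family of formal functions \emph{bounded} if multiplication by one nonzero $b\in\K[t,e]$ turns all its members into polynomials in $(t,e)$ of bounded degree over $\K[[x]]$. The jets of a given order of such functions lie in a finite--dimensional space over $\K$. So do the coefficients of their lowest terms in $x$, whatever the degree of these terms.

By the chain rule, the coefficients of all the forms $\dot\vt$ make up a bounded family, with $b$ the square of a common denominator of $\vt$. As $\mu$ is general, $b(\mu,e)\neq0$. Therefore no Taylor coefficient of any $\dot\vt$ has a pole along $t=\mu$.

The field $s_k$ in (\ref{wave}) acts on our coordinates as
\[
\hat s_k=s_k+\sum e^j([s_k,U_i])\frac{\p}{\p e^j_i}.
\]
Put $A=\sum_{j}\sum_{i\geq1}e^j(w)\,\eta_i\,\p/\p e^j_i$. At $t=\mu$ this is the field defined by $w\otimes p$, and
\be\label{shat}
\hat s_k\equiv-(k+1)\frac{(\xi\cdot x)^k}{t-\mu}\,A\mod\mm^{k+1}.
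\ee
The coefficients of the forms $\dot\vt+d(\vt(\hat s_k))$, for all variations and all $k$, also make up a bounded family. Let $\Phi\subset\K(t,e)$ be a finite--dimensional space which contains the coefficients of their lowest terms.

There is a $j_0\geq1$ with the following property:
\begin{itemize}
\item[$(*)$] a homogeneous polynomial in $x$ of degree at least $j_0$, with coefficients in $\Phi$, is zero if it is annihilated by the constant vector fields in $\CC_0(t,e)$.
\end{itemize}
Indeed, in a basis of $\Phi$ this condition is a homogeneous linear system with constant coefficients. Suppose that it had solutions of arbitrarily high degree. By the Nullstellensatz it would have a characteristic covector $\zeta\neq0$ over the algebraic closure $\bar\K$. Thus $\zeta(X)\varphi_0=0$ for all $X\in\CC_0(t,e)$ and some nonzero $\varphi_0\in\Phi\otimes\bar\K$. Then $\zeta$ would annihilate every $\CC_0(t,e)$, which contradicts (\ref{spanning}).

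For each $k\geq j_0$ choose a variation as in (\ref{wave}). The $j_0$--jets of the corresponding forms $\dot\vt$ are linearly dependent. Take a non--trivial combination in which they cancel, and normalise it so that the smallest $k$ occurs with coefficient one. The result is a variation which satisfies (\ref{wave}) for some $k\geq j_0$ and has $\dot\vt\in\mm^{j_0}$. Radial integration in $x$ gives $\dot\vt=d\varphi$, where $\varphi\in\mm^{j_0}$ has rational Taylor coefficients with no pole along $t=\mu$.

Now pull the deformed objects back by $1+\ep s_k$. This replaces
\[
\psi\ \mbox{ by }\ \psi-\nabla s_k,\qquad\p_t\ \mbox{ by }\ \p_t+\ep[s_k,\p_t],\qquad\varphi\ \mbox{ by }\ \varphi'=\varphi+\vt(\hat s_k).
\]
Both $\DD$ and $\p_t$ are now undeformed modulo $\ep\mm^{k+1}$. The generators (\ref{bichar}) involve only their first derivatives, so $\CC$ is undeformed modulo $\ep\mm^k$. The form $\vt+\ep\,d\varphi'$ annihilates the deformed $\CC$, and hence
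\[
\CC\varphi'\subset\mm^k.
\]
If $\varphi'$ were not in $\mm^{k+1}$, its lowest term would have degree between $j_0$ and $k$. It would have coefficients in $\Phi$ and be annihilated by $\CC_0$, contrary to $(*)$. So $\varphi'\in\mm^{k+1}$. By (\ref{shat}) the term of degree $k$ in $\varphi$ is therefore
\[
(k+1)\frac{(\xi\cdot x)^k}{t-\mu}\,\vt(A)|_{x=0}.
\]
This has no pole along $t=\mu$, so $\vt(A)$ vanishes there, and (\ref{claim}) follows.

Let $\hh$ be the smallest subspace of $\End(T)\otimes\K(t,\eta)$ which contains $\Pi\otimes p$ and is preserved by all the $\nabla_a$ and $\p/\p\eta_i$. It is independent of $\eta$ and parallel, so it is a rational sub-bundle of $\End(TZ)$. The fields $L_a$ and $\p/\p\eta_i$ span the fibres of $(x,t,\eta)\mapsto z$. Therefore, on a solution,
\be\label{defh}
\hh_z=\mathrm{span}\{w\otimes p\ |\ w\in\Pi(p)\},
\ee
where $p$ ranges over any small open subset of $T^*_zZ$ on which $\Pi$ is defined.

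Call a rational function $f$ on $P$ \emph{basic} if $\CC f=0$. Locally it is a function on the coframe bundle of $Z$, and its derivatives along the generators of the principal $GL(n)$--action are again basic. Fix a coframe $e_0$ at $z$ in the image of $P$, and let $A=w\otimes e_0^1$ with $w\in\Pi(e_0^1)$. The field defined by $A\in\End(T_zZ)$ commutes with the principal action. Apply (\ref{claim}) to the differentials of $f$ and of all its derivatives. It shows that $Af$ vanishes at $e_0$ to infinite order along the fibre, and so it vanishes identically near $e_0$. Varying $e_0$, we conclude that $\hh_zf=0$.

Consider a rational subspace of a direct sum of tensor powers of $T$ and $T^*$ which depends only on $(z,p)$. Its Grassmann coordinates in the coframe $e$, taken at $p=e^1$, are basic. Tensors and linear maps are included through their graphs. We have shown

\begin{proposition}\label{proprigid}
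Formula (\ref{claim}) holds for every closed rational one--form on $P$ which annihilates $\CC$. Every rational tensor field, field of subspaces of tensors, or map between subquotients of tensor bundles, which depends only on $z$ or only on $(z,p)$, is invariant under $\hh$.
\end{proposition}

For objects depending on $(z,p)$, invariance refers to the simultaneous action of $\hh_z$ on $p$ and on the values.

\subsubsection*{Step 3 -- the Lie algebra and the foliation}
Proposition \ref{proprigid} applies to $\hh$ itself, so $\hh$ is a bundle of Lie algebras. Let $E=\hh T$ be the span of all the $\Pi(p)$, and let $\kappa$ be its rank. This is a rational distribution on $Z$, and $\hh$ acts trivially on $T/E$. If $u\neq0$, then $p(u)\neq0$ for general $p$, and (\ref{defh}) gives $\hh u=E$. Hence
\be\label{minimal}
\mbox{every nonzero $\hh$--invariant subspace of $T$ contains $E$.}
\ee
In particular the restriction $\hh_E$ of $\hh$ to $E$ is irreducible. It is spanned by elements of rank one. For $\kappa\geq4$ the elements of rank one in $\mathfrak{csp}(E)$ lie in $\mathfrak{sp}(E)$, so Cartan's theorem leaves three possibilities:
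\[
\hh_E=\mathfrak{gl}(E),\qquad\hh_E=\mathfrak{sl}(E)\ \ (\kappa\geq2),\qquad\hh_E=\mathfrak{sp}(E)\ \ (\kappa\geq4).
\]

The kernel of $\hh\to\hh_E$ is an $\hh_E$--submodule of $\Hom(T/E,E)$. It thus equals $\Hom(T/T',E)$ for some subspace $T'\supset E$, and $\hh$ acts on $T'$ through $\hh_E$. There is an invariant complement to $E$ in $T'$. For $\mathfrak{sl}$ and $\mathfrak{sp}$ this is Weyl's theorem, and for $\mathfrak{gl}$ one takes the kernel of the element which acts on $E$ as the identity. By (\ref{minimal}) the complement is zero. Therefore
\be\label{fullh}
\hh=\{A\in\Hom(T,E)\ |\ A|_E\in\hh_E\}.
\ee

By Propositions \ref{propprop} and \ref{proprigid}, $\Pi(p)$ is preserved by all $A\in\hh$ with $p\circ A=0$. This determines $r$.
\begin{itemize}
\item If $\hh_E=\mathfrak{gl}(E)$, these $A$ include $\Hom(T,E\cap\ker p)$, so $\Pi(p)\supset E\cap\ker p$. As $\hh$ is not trace--free, $\Pi(p)\not\subset\ker p$. Thus $\Pi(p)=E$ and $r=\kappa$.
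\item If $\hh_E=\mathfrak{sl}(E)$, then $\Pi(p)\subset E\cap\ker p$, and these $A$ induce all of $\mathfrak{sl}(E\cap\ker p)$. Thus $\Pi(p)=E\cap\ker p$ and $r=\kappa-1$.
\item If $\hh_E=\mathfrak{sp}(E)$, then $\Pi(p)$ is the line symplectically dual to $p|_E$, and $r=1$.
\end{itemize}

The Lie bracket induces a rational map $\Lambda^2E\to T/E$, which must be invariant. Suppose that it is nonzero. Then $\hh_E$ preserves a two--form, so it is $\mathfrak{sp}(E)$ or $\mathfrak{sl}(2)$, and $r=1$. The invariant two--form is non--degenerate and unique up to scale, so $E'=E+[E,E]$ has rank $\kappa+1$. The bracket $\Lambda^2E'\to T/E'$ vanishes on $\Lambda^2E$, and so it factors through $E\otimes(E'/E)$. This module has no invariant functional. Hence $E'$ is integrable, and $E$ is a contact distribution on its leaves. This is type $\mathsf K_{\kappa+1}$.

From now on $E$ is integrable. If $\hh_E=\mathfrak{gl}(E)$, we have type $\mathsf W_\kappa$.

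If $\hh_E=\mathfrak{sp}(E)$, the invariant two--forms make up a rational line bundle in $\Lambda^2E^*$. Let $\om$ be a local section of it on $Z$, and let $d$ denote the exterior derivative along the leaves. The class of $d\om$ in $\Lambda^3E^*/(\om\wedge E^*)$ is tensorial in $\om$, so it is invariant. It must vanish, because $-1\in Sp(E)$ changes its sign. Thus $d\om=\beta\wedge\om$ for a unique $\beta$, and this defines a rational connection on the line bundle. Its curvature $d\beta$ is invariant, and hence a multiple of $\om$. But $d\beta\wedge\om=0$ and $\kappa\geq4$, so $d\beta=0$. This is type $\mathsf H_\kappa$. We have arrived at

\begin{proposition}\label{proptypes}
If $r>0$, then either $\Sy$ is of type $\mathsf W$, $\mathsf H$ or $\mathsf K$, or else $E$ is integrable, $\kappa\geq2$, $\hh_E=\mathfrak{sl}(E)$ and $\Pi(p)=E\cap\ker p$.
\end{proposition}

\subsubsection*{Step 4 -- the volume form}
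In the remaining case the symbols do not determine a volume form, and we have to look one order lower. We first record that
\begin{itemize}
\item[$(**)$] a rational tensor depending on $(z,p)$ and homogeneous in $p$ is polynomial in $p$.
\end{itemize}
Indeed, by (\ref{fullh}) the connected group with Lie algebra $\hh_z$ is transitive on $\{p\ |\ p|_E\neq0\}$. This set is simply connected, since $\kappa\geq2$, and so the stabilisers are connected. The tensor is locally invariant by Proposition \ref{proprigid}, and it therefore extends to an invariant holomorphic tensor on the whole set. By the Hartogs theorem it extends to $T^*_zZ$. An entire homogeneous function is a polynomial.

On a holomorphic solution choose local coordinates $z'^1,\dots,z'^\kappa$ and $z''^1,\dots,z''^{n-\kappa}$ on $Z$ such that the leaves of $E$ are $z''=\mathrm{const}$. Define operators on vector fields by
\[
\Delta_0v=\sum\frac{\p v'^i}{\p z'^i},\qquad\Delta_\nu v=v''^\nu,\quad\nu=1,\dots,n-\kappa.
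\]
Their symbols form a basis of the annihilator of $\Pi(p)$. So for $c\in J\cap M_k$ with $k\geq1$ we have $\sigma_k(c)=\sum_{\nu\geq0}f_\nu\,\sigma(\Delta_\nu)$.

The $f_\nu$ are polynomial in $\eta$. For $n=2$ this follows from homogeneity. For $n\geq3$ note that $\p_t\in E$ only if $E=T$, because $E$ is parallel and the $X_a,Y_a$ span $TB$. Hence the components of $p|_E$ include two independent linear forms in $\eta$. As $f_0\,p|_E$ is polynomial, so is $f_0$, and then so are the other $f_\nu$. We can thus write, locally,
\be\label{division}
c=\sum_{\nu\geq0}F_\nu\circ\Delta_\nu+c',
\ee
where the $F_\nu$ are scalar operators with symbols $f_\nu$, and $c'$ has order at most $k-1$. The restriction
\[
\rho(c)=\sigma_{k-1}(c')|_{\Pi(p)}
\]
does not depend on the choice of the $F_\nu$.

Applying $\p_i$ to (\ref{division}) gives $\rho(\p_ic)=\xi_i\rho(c)$. If $\sigma_k(c)=0$, then $\rho(c)=\sigma_{k-1}(c)|_\Pi$, which vanishes because $c\in J$. So every homogeneous relation over $\K[V]$ between symbols of elements of $J$ also holds between the corresponding $\rho$. The symbols span the annihilator of $\Pi$, and therefore
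\be\label{sub}
\rho(c)=\sum_{\nu\geq0}f_\nu a_\nu
\ee
for unique $a_\nu\in\Pi(p)^*$ independent of $c$. Here $a_0$ is homogeneous of degree $0$ in $\eta$, and the other $a_\nu$ have degree $-1$.

Now apply $Q(\p)$ to (\ref{division}), with $Q$ as in Step 1, and use (\ref{transport}) for the $F_\nu$ and for $c'$. Equation (\ref{sub}) for the element $Q(\p)c\in J\cap M_{k+q-1}$ reads
\[
(X_Q+g_Q)\sum f_\nu a_\nu=\sum\big((X_Q+g_Q)f_\nu\big)a_\nu.
\]
Thus $\sum f_\nu X_Q(a_\nu)=0$ for all $c$, and each $a_\nu$ depends only on $(z,p)$. Since $\Pi(p)^*=E^*/\langle p|_E\rangle$, we can encode $a_\nu$ in the two--form
\[
\om_\nu=a_\nu\wedge p|_E\in\Lambda^2E^*.
\]

Under a change of the adapted coordinates we have, for $\nu\geq1$,
\[
\tilde\Delta_\nu=\sum_{\lambda\geq1}g_{\nu\lambda}\Delta_\lambda,\qquad\tilde\Delta_0=\Delta_0+\gamma+\sum_{\lambda\geq1}R_\lambda\circ\Delta_\lambda.
\]
Here $g_{\nu\lambda}=\p\tilde z''^\nu/\p z''^\lambda$, the $R_\lambda$ are first-order operators, and $\gamma$ is a one--form on $Z$. Substitution in (\ref{division}) and (\ref{sub}) gives
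\be\label{change}
\tilde a_\nu=\sum_{\lambda\geq1}g_{\nu\lambda}a_\lambda,\qquad\tilde a_0=a_0-\gamma+\sum_{\lambda\geq1}\sigma(R_\lambda)a_\lambda.
\ee
The $a_\nu$ and their derivatives are rational expressions in rational objects and in a finite jet of the coordinates. These jets form a Zariski open subset of a vector space defined over $\K(t)$, so one of them is defined over $\K(t)$. Any such expression which is independent of the coordinates is therefore rational.

Suppose first that there is a nonzero rational tensor $\Lambda^2E\to T/E$ on $Z$. It is invariant, so $\kappa=2$, and it identifies $\Lambda^2E$ with a line bundle $\ell\subset T/E$. The bundle $T/E$ has the flat Bott connection along the leaves. The second fundamental form $E\otimes\ell\to(T/E)/\ell$ is invariant, and hence zero. So $\Lambda^2E$ inherits a rational flat connection along the leaves, as required.

Suppose now that there is no such tensor. By (\ref{change}) the $\om_\nu$ with $\nu\geq1$ are the components of a tensor $\Lambda^2E\to T/E$ of degree zero in $p$. By $(**)$ it does not depend on $p$, so it vanishes. Then (\ref{change}) becomes
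\[
\tilde\om_0=\om_0-\gamma\wedge p|_E.
\]
The Hessian of $\om_0$ in $p$ is thus a tensor of degree $-1$, and it vanishes by $(**)$. Hence $\om_0$ is linear in $p$. Its restriction to the annihilator of $E$ is again a tensor $\Lambda^2E\to T/E$, so $\om_0$ is a linear function of $p|_E$.

Since $\om_0\wedge p|_E=0$, exactness of the Koszul complex gives $\om_0=\gamma_0\wedge p|_E$ for a unique $\gamma_0\in E^*$. It transforms as $\tilde\gamma_0=\gamma_0-\gamma|_E$. The operator $\Delta_0+\gamma_0$ on sections of $E$ is therefore independent of the coordinates. It defines a rational connection on $\Lambda^\kappa E^*$ along the leaves, by
\[
D_v\Omega=\mathcal L_v\Omega-(\Delta_0v+\gamma_0(v))\,\Omega.
\]
The curvature of $D$ is an invariant two--form on $E$. If it is zero, we are done. Otherwise $\kappa=2$ and the curvature is itself a rational area form on the leaves, and we take the connection for which this form is parallel. Thus we have

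\begin{proposition}\label{propvol}
In the last case of Proposition \ref{proptypes}, the bundle $\Lambda^\kappa E^*$ has a rational flat connection along the leaves of $E$, and $\Sy$ is of type $\mathsf S_\kappa$.
\end{proposition}

Propositions \ref{propcount}, \ref{proptypes} and \ref{propvol} together give Theorem \ref{thmmain}.

\subsection{Proof of Theorem \ref{thmEW}}
Here $n=d=2$. Either $r=0$, which is (d), or the type is $\mathsf W_2$, $\mathsf W_1$ or $\mathsf S_2$. These give (a), (b) and (c) respectively.

For the converse let $r>0$. A rational foliation by curves is invariant, so by (\ref{minimal}) it is tangent to $E$, and the type is $\mathsf W_1$. Given a rational flat connection on the canonical bundle, take a local parallel section $\Omega$. The form
\be\label{logvol}
\vt=d\log\frac{\Omega}{e^1\wedge\dots\wedge e^n}
\ee
is closed and rational, and it annihilates $\CC$. Now (\ref{claim}) says that $p(w)=0$ for $w\in\Pi(p)$, and the type is $\mathsf S_2$. In particular (b) and (c) exclude each other.

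Finally, write the pull-back of $\Omega$ as $f\,\iota_{L_1}\iota_{L_2}(dx^1\wedge dx^2\wedge dx^3\wedge dt)$. This two--form is closed, and $d\log f$ is rational in $t$. Integrating $\p_t\log f$ by partial fractions gives (\ref{mult}). The residues $\alpha_i$ are constant, because the $\p_j\log f$ contain no logarithms.

\section{Examples}\label{secex}
Subscripts on the unknown functions denote partial derivatives.
\vskip 2ex
\noindent
{\bf 1.} The interpolating system of \cite{D08} is
\[
u_2+v_1=0,\qquad u_3+v_2-c(uv_1-vu_1)+buu_1=0,
\]
with constants $(b,c)\neq(0,0)$. It depends on two functions of two variables, and has the Lax pair
\[
L_1=\p_2-(cu+t)\p_1-bu_1\p_t,\qquad L_2=\p_3-t\p_2+(cv+bu)\p_1+bv_1\p_t.
\]
For $b=0$ it describes the hyper--CR structures. The function $t$ descends to $Z$, and the type is $\mathsf W_1$. For $b\neq0$ the form (\ref{mult}) with multiplier $e^{-ct/b}$ is closed, and the type is $\mathsf S_2$. When $bc\neq0$ the connection is rational but its parallel area form is not. This is why the theorems speak of forms up to a constant.
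\vskip 2ex
\noindent
{\bf 2.} The equation
\be\label{w1}
u_{23}-u_{14}+u_1u_{13}-u_3u_{11}=0
\ee
is the commutativity condition for $L_1=\p_2+(u_1-t)\p_1$ and $L_2=\p_4+u_3\p_1-t\p_3$. The functions $t$ and $x^3+tx^4$ define a foliation of $Z$ by curves tangent to $\p_1$. The linearised equation has formal solutions with lowest term $(\xi\cdot x)^{k+1}$, where $\xi=\xi(\mu,\eta)$. They give (\ref{wave}) with $w=-\p_1$. The classes $[\psi]$ annihilate the symbols of $J$, so $\p_1\in\Pi$. By (\ref{minimal}) the type is $\mathsf W_1$.
\vskip 2ex
\noindent
{\bf 3.} For ASD conformal structures $n=3$ and $d=2$. The six types allowed by Theorem \ref{thmmain} are realised as follows. The last column gives the number of functions of three variables.
\begin{center}
\begin{tabular}{lllc}
type & class & structure on $Z$ & \\ \hline
$\mathsf W_3$ & all ASD structures & none & 6\\
$\mathsf W_2$ & hyper--Hermitian & fibration over $\PP^1$ & 4\\
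$\mathsf S_3$ & scalar--flat K\"ahler & volume form & 4\\
$\mathsf W_1$ & equation (\ref{w1}) & foliation by curves & 2\\
$\mathsf S_2$ & Ricci--flat & fibration with area forms & 2\\
$\mathsf K_3$ & Einstein, $\Lambda\neq0$ & contact structure & 2
\end{tabular}
\end{center}
The classical structures and their equations can be found in \cite{DFK,Pen,Pon,W80}. In each case the type follows from the count, together with Proposition \ref{proprigid}, (\ref{minimal}) and (\ref{logvol}). By Theorem \ref{thmmain}, any other system of ASD conformal structures which depends on functions of three variables has the same type as one of these six.

\end{document}
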